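\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Remote-Source Converse and the Minimum Energy for Sending Correlated Sources over the Gaussian Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energies needed to convey two correlated discrete sources losslessly over a Gaussian multiple access channel of unlimited bandwidth are determined for every source distribution. The converse hands the receiver a noisy copy of the sources and reduces the original problem to this easier one, which yields one necessary condition for each choice of the copy. Taken together, these conditions are shown to be sufficient. The energy region is thereby expressed as the limit of explicit finite-dimensional convex programs, the $d$th of which is accurate to within a factor $1+\rho^{d+1}$, where $\rho<1$ is a maximal correlation. The program with $d=1$ describes the scheme of Cover, El Gamal, and Salehi, which turns out to be suboptimal for every doubly symmetric binary source with correlation strictly between $0$ and $1$.
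\end{abstract}

\section{Introduction}\label{sec:intro}

In the multiple access problem with correlated sources, two transmitters observe the two components of a memoryless source, and a common receiver must recover both. Cover, El Gamal, and Salehi \cite{CES80} showed that source-channel separation is suboptimal here, since dependence between the sources can be turned into dependence between the channel inputs. Their letter-by-letter scheme is itself suboptimal, as an example of Dueck \cite{Dueck81} shows, and Padakandla \cite{Pad21} improved it with inner codes of fixed length. The problem remains open, also for the Gaussian channel. A basic version of it is the wideband limit, in which only energy is charged. For independent sources the answer follows from Verd\'u's work \cite{Verdu90}. For correlated Gaussian sources, Jain \textit{et al.} \cite{Jain12} obtained bounds that do not meet. For discrete sources, as far as we know, the energy region has been available only when the two components are conditionally independent given their common part, a case covered by \cite{SW73}.

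The known converses are mainly of two kinds. Some limit the correlation of the channel inputs by the maximal correlation of the sources \cite{KU11,LT10}. Others condition on an auxiliary variable that makes the sources independent \cite{LW16,GGY18}. Neither kind is known to give the energy region in general.

This paper determines the energy region $\cE$ for all finite-alphabet sources. We start from a method that Khezeli and Chen \cite{KC16} developed for the source broadcast problem, building on \cite{RFZ06}. They generate a remote source from the actual one, reveal it to a receiver, and regard the given code as a code for this easier system. Every choice of the remote source then yields a necessary condition. We apply this reduction to an attenuated version of the code, which sharpens the condition, and we show that the resulting family of conditions is complete. More precisely, we define convex regions $\cE_0\subseteq\cE_1\subseteq\cdots$ and prove that
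\begin{align*}
\cE_d\subseteq\cE\subseteq\frac{1}{1+\rho^{d+1}}\,\cE_d,\quad d=0,1,\cdots,
\end{align*}
where $\rho<1$ is the maximal correlation of the sources given their common part. The index $d$ is not a block length. The region $\cE_0$ corresponds to separate coding, and $\cE_1$ to the scheme of \cite{CES80}.

The matching scheme applies one fixed map to every $d$-tuple of source letters, sends all the results uncoded, and removes the remaining uncertainty digitally. Its first layer generalizes the codes of Sourlas \cite{Sourlas89}, and decoding it is a problem of low-rank tensor estimation. The mutual information in such problems is known \cite{LM19,BM19,CMX22}. Proposition \ref{prop:tuple} below is a version, with side information, of the formula of Chen, Mourrat, and Xia \cite{CMX22}. We prove it in full, but the use of concavity in its proof is theirs, and the perturbation argument follows \cite{BM19}. What is new here is that these codes are optimal among all codes for the multiple access problem, and that tuples of bounded length come exponentially close to the optimum. We do not solve the problem at a finite bandwidth ratio.

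Section \ref{sec:setup} formulates the problem, and Section \ref{sec:side} collects results on Gaussian channels with side information. The necessary condition is derived in Section \ref{sec:necessary} and shown to be sufficient in Section \ref{sec:sufficient}. Section \ref{sec:binary} treats the doubly symmetric binary source, and Section \ref{sec:conclusion} concludes.

Logarithms are natural. We write $\mmse(A|V)=\E\|A-\E[A|V]\|^2$ for a random vector $A$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the Frobenius inner product and norm. Every noise vector is standard Gaussian and independent of the sources and of the other noise vectors.

\section{Problem Setup}\label{sec:setup}

The multiple access system (System $\P i$ in what follows is written $\Pi$) has four parts:
\begin{itemize}
\item an i.i.d. source $S(t)=(S_1(t),S_2(t))$, $t=1,2,\cdots$, whose distribution $P$ has finite support $\cS\subseteq\cS_1\times\cS_2$, with every letter of $\cS_i$ having positive probability,
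\item two transmitters, where transmitter $i$ maps $S_i^m=(S_i(1),\cdots,S_i(m))$ to $X_i\in\mathbb{R}^n$,
\item the channel $Y=X+Z$, where $X=X_1+X_2$ and $Z$ is noise,
\item a receiver, which maps $Y$ to an estimate of $S^m$.
\end{itemize}

\begin{definition}\label{def:ach}
A pair $(E_1,E_2)$ is achievable for System $\Pi$ if, for every $\epsilon>0$, there is a code, with any $m$ and $n$, whose error probability is at most $\epsilon$ and for which $\E\|X_i\|^2\leq m(E_i+\epsilon)$, $i=1,2$. The closed set of achievable pairs is denoted by $\cE$.
\end{definition}

Let $S_0$ be the common part of the source \cite{GK73}, i.e., the finest random variable that is a function of $S_1$ and also a function of $S_2$. It may be constant. Define
\begin{align*}
\rho=\max\{\E[g_1(S_1)g_2(S_2)]:\E[g_i(S_i)|S_0]=0,\ \E[g_i(S_i)^2]\leq 1,\ i=1,2\}.
\end{align*}
We have $\rho<1$. Otherwise the maximizers would satisfy $g_1(S_1)=g_2(S_2)$, so they would be functions of $S_0$ and would vanish.

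The converse uses a variant (System $\tilde{\Pi}$), which differs from System $\Pi$ in two respects.
\begin{enumerate}
\item There is a remote source $U(t)=\phi(S(t))+Z'(t)$, where $\phi$ maps $\cS$ to a Euclidean space and $Z'(t)$ is noise.
\item The receiver knows $U^m$ and $S_k^m$, for one index $k\in\{0,1,2\}$.
\end{enumerate}
With these we associate the single-letter quantity
\begin{align*}
\Psi_k(\phi)=2H(S|U,S_k)+\mmse(\phi(S)|U,S_k).
\end{align*}
Given numbers $e_1$ and $e_2$, we write $e_{[0]}=e_1+e_2$, $e_{[1]}=e_2$, and $e_{[2]}=e_1$.

\begin{definition}\label{def:Ed}
For $d\geq 0$, let $\cE_d$ be the set of $(E_1,E_2)$ for which there exist $e_1,e_2\geq 0$ and maps $f_i:\cS_i^d\rightarrow\mathbb{R}^N$, for some $N$, such that $f=f_1(S_1^d)+f_2(S_2^d)$ satisfies
\begin{align}
&\E\|f_i(S_i^d)\|^2+e_i\leq E_i,\quad i=1,2,\label{eq:energy}\\
&2H(S)\leq\E\|f\|^2+e_1+e_2,\label{eq:total}\\
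&\Psi_k(\phi)\leq\mmse(f|U^d,S_k^d)+e_{[k]}\quad\mbox{for all }\phi\mbox{ and }k=0,1,2.\label{eq:remote}
\end{align}
\end{definition}

Remark: The constraints are linear in $e_1$, $e_2$, and the Gram matrix of the $|\cS_1|^d+|\cS_2|^d$ values of $f_1$ and $f_2$. This matrix is bounded by (\ref{eq:energy}), so $\cE_d$ is closed and convex. Likewise $\phi$ enters only through its Gram matrix, so it suffices to take $\phi$ with values in $\mathbb{R}^{|\cS|}$. Clearly $\cE_d\subseteq\cE_{d+1}$. If $S_0$ is constant, then (\ref{eq:total}) follows from (\ref{eq:remote}) with $k=0$ and $\phi=0$.

\section{Gaussian Channels with Receiver Side Information}\label{sec:side}

\subsection{Definitions}

Let $T$ be a finite-valued random variable, and let $V$ be side information jointly distributed with it. A \emph{signal} is a function of $T$ with values in a Euclidean space. For a signal $A$, we write $Y_A$ for $A$ plus fresh noise. Given signals $A_1,\cdots,A_l$ and $\lambda\in[0,\infty)^l$, let $\cO=(V,Y_{\sqrt{\lambda_1}A_1},\cdots,Y_{\sqrt{\lambda_l}A_l})$ and $J(\lambda)=I(T;\cO|V)$. It is known \cite{GSV05,PP09} that $J$ is continuously differentiable, with
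\begin{align}
\frac{\partial J}{\partial\lambda_a}&=\frac{1}{2}\mmse(A_a|\cO),\label{eq:immse}\\
\frac{\partial^2J}{\partial\lambda_a\partial\lambda_b}&=-\frac{1}{2}\E\|\Cov(A_a,A_b|\cO)\|_F^2\quad\mbox{for }\lambda\in(0,\infty)^l.\label{eq:hessian}
\end{align}
By (\ref{eq:hessian}) and the Schur product theorem, $J$ is concave. In particular,
\begin{align}
I(T;Y_A|V)\leq\tfrac{1}{2}\mmse(A|V),\label{eq:cutset}
\end{align}
which is the cut-set bound for a receiver with side information $V$.

\subsection{A Comparison Result}

\begin{proposition}\label{prop:compare}
For any signals $A$ and $B$,
\begin{align*}
2I(T;Y_B|V)\leq 2I(T;Y_A|V)+\mmse(B|Y_A,V)-\mmse(A|Y_A,V).
\end{align*}
\end{proposition}
\begin{IEEEproof}
Form $J$ from $(A,B)$, and let $0<t<1$. Use concavity, and then apply (\ref{eq:cutset}) to the attenuated signal $\sqrt{t}B$ with side information $(Y_{\sqrt{1-t}A},V)$. This gives
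\begin{align*}
(1-t)J(1,0)+tJ(0,1)\leq J(1-t,t)\leq J(1-t,0)+\frac{t}{2}\mmse(B|Y_{\sqrt{1-t}A},V).
\end{align*}
Subtract $(1-t)J(1,0)$, divide by $t$, let $t\downarrow 0$, and use (\ref{eq:immse}).
\end{IEEEproof}

Taking $T=S$, $V=S_k$, $A=\phi(S)$, and $B=g(S)$ shows that, for every $g$,
\begin{align}
\max_\phi\{\Psi_k(\phi)-\mmse(g(S)|U,S_k)\}=2H(S|Y_{g(S)},S_k),\label{eq:single}
\end{align}
where the maximum is attained at $\phi=g$.

\subsection{Coding Results}

We use the following theorem of \cite{CES80} (see also \cite[Ch.~14]{EGK11}). Let $G$ and $X_1,X_2\in\mathbb{R}^n$ be finite-valued, with joint distribution $P(s)p(g)p(x_1|s_1,g)p(x_2|s_2,g)$, and let $Y=X_1+X_2+Z$. If
\begin{align}
&H(S_1|S_2)<I(X_1;Y|X_2,S_2,G),\qquad H(S_2|S_1)<I(X_2;Y|X_1,S_1,G),\nonumber\\
&H(S|S_0)<I(X_1,X_2;Y|S_0,G),\qquad H(S)<I(X_1,X_2;Y),\label{eq:ces}
\end{align}
then $(\E\|X_1\|^2,\E\|X_2\|^2)\in\cE$. The theorem is stated for discrete channels, and it applies here after a fine quantization of $Y$. The energy constraints are met by silencing codewords of atypically large energy, which are used with vanishing probability. Let $\cE_{\rm CES}$ be the closure of the set of pairs that dominate a pair obtained in this way, over all $n$.

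The next result says that the uncertainty left by any code can be removed digitally at two energy units per nat.

\begin{proposition}\label{prop:layer}
Let $X_i$ be a function of $S_i^m$, $i=1,2$. Suppose that $e_1,e_2\geq 0$ satisfy
\begin{align*}
2H(S)\leq\frac{1}{m}\E\|X\|^2+e_1+e_2,\qquad\frac{2}{m}H(S^m|Y,S_k^m)\leq e_{[k]},\quad k=0,1,2.
\end{align*}
Then $(\frac{1}{m}\E\|X_1\|^2+e_1,\frac{1}{m}\E\|X_2\|^2+e_2)\in\cE$. If $m=1$, this pair lies in $\cE_{\rm CES}$.
\end{proposition}
\begin{IEEEproof}
By closedness we may increase $e_1$ and $e_2$ slightly, so that all four hypotheses are strict. Regard $S^m$ as one source letter. Its common part is $S_0^m$ \cite{Wit75}. Let $G$, $K_1$, and $K_2$ be independent and uniform on $\{1,\cdots,L\}$, and use three disjoint groups of channel uses. The first group consists of $L$ slots, and transmitter $i$ sends $X_i$ in slot $G$ only. The other two groups have $L$ channel uses each. In group $i+1$, transmitter $i$ sends one pulse of amplitude $\sqrt{me_i}$ at position $K_i$.

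For a finite-valued vector $B$ with an independent copy $B'$, bounding the divergence $D$ by means of the $\chi^2$-divergence gives
\begin{align*}
I(B;Y_B)=\tfrac{1}{2}\E\|B\|^2-D(p_{Y_B}\|p_Z)\geq\tfrac{1}{2}\E\|B\|^2-\log\E e^{\langle B,B'\rangle}.
\end{align*}
Let $B$ be one of the pulses, or the whole superimposed input. Then $\langle B,B'\rangle$ is bounded uniformly in $L$ and vanishes with probability at least $1-3/L$, so the last term tends to zero as $L\rightarrow\infty$. Given $G$ and $S_k^m$, the three groups are independent. Hence the first three right-hand sides in (\ref{eq:ces}) tend to $I(S^m;Y|S_k^m)+\frac{m}{2}e_{[k]}$ with $k=2,1,0$, and the fourth tends to $\frac{1}{2}\E\|X\|^2+\frac{m}{2}(e_1+e_2)$. Thus (\ref{eq:ces}) holds for large $L$.
\end{IEEEproof}

\begin{proposition}\label{prop:ces}
$\cE_{\rm CES}=\cE_1$.
\end{proposition}
\begin{IEEEproof}
The inclusion $\cE_1\subseteq\cE_{\rm CES}$ follows from (\ref{eq:single}) and Proposition \ref{prop:layer} with $m=1$. Conversely, suppose that (\ref{eq:ces}) holds. Let $f_i(s_i)$ be the concatenation over $g$ of the vectors $\sqrt{p(g)}\,\E[X_i|S_i=s_i,G=g]$, and let $e_i=\mmse(X_i|S_i,G)$. The two residuals $X_i-\E[X_i|S_i,G]$ are centered and independent given $(S,G)$. Hence $\E\|X_i\|^2=\E\|f_i\|^2+e_i$ and $\E\|X\|^2=\E\|f\|^2+e_1+e_2$, and (\ref{eq:total}) follows from (\ref{eq:cutset}). Now apply Proposition \ref{prop:compare} with $T=(S,X_1,X_2)$, $A=\phi(S)$, and $B=X$. Take $V=(S_0,G)$ for $k=0$, and $V=(S_k,X_k,G)$ for $k=1,2$. In each case $I(T;U|V)=I(S;U|S_k)$, $\mmse(A|U,V)=\mmse(A|U,S_k)$, and $\mmse(X|U,V)=\mmse(f|U,S_k)+e_{[k]}$. Together with (\ref{eq:ces}) this gives (\ref{eq:remote}).
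\end{IEEEproof}

\section{A Necessary Condition for the Multiple Access Problem}\label{sec:necessary}

\subsection{Bounding the Tuple Length}

The reduction to System $\tilde{\Pi}$ will produce a point of $\cE_m$, where $m$ is the block length. The following result removes the dependence on $m$.

\begin{proposition}\label{prop:truncate}
If $(E_1,E_2)\in\cE_m$ for some $m$, then $(1+\rho^{d+1})(E_1,E_2)\in\cE_d$ for every $d\geq 0$.
\end{proposition}
\begin{IEEEproof}
Let $f_1,f_2,e_1,e_2$ be as in Definition \ref{def:Ed}, with tuple length $m$. We use the Efron--Stein decomposition \cite{ES81} relative to the common part. On $L^2(P)$ let $\mathsf{C}g=\E[g|S_0]$, and let $\mathsf{C}_t$ denote this projection acting on coordinate $t$ of a function of $S^m$. For $A\subseteq\{1,\cdots,m\}$ define
\begin{align*}
f_{i,A}=\prod_{t\in A}(1-\mathsf{C}_t)\prod_{t\notin A}\mathsf{C}_tf_i,\qquad f_A=f_{1,A}+f_{2,A}.
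\end{align*}
Then $f_i=\sum_Af_{i,A}$, and components with different $A$ are orthogonal. Moreover, $f_{i,A}$ depends only on $(S_i(t))_{t\in A}$ and $(S_0(t))_{t\notin A}$.

Fix $\phi$ and $k$, and let $\mathsf{T}g=\E[\E[g|U,S_k]|S]$. This operator is self-adjoint, and $\mathsf{T}\mathsf{C}=\mathsf{C}$ because $S_0$ is a function of $S_k$. Hence $\mathsf{T}$ commutes with $\mathsf{C}$. Since $\mmse(f|U^m,S_k^m)=\E\langle f,(1-\mathsf{T}^{\otimes m})f\rangle$, we obtain
\begin{align}
\mmse(f|U^m,S_k^m)=\sum_A\mmse(f_A|U^m,S_k^m).\label{eq:additive}
\end{align}

Consider first the sets with $|A|\leq d$. For each such $A$, and each value $z$ of $(S_0(t))_{t\notin A}$, form the vector $\sqrt{\Pr\{z\}}\,f_{i,A}(s_i(1),\cdots,s_i(|A|);z)$. Let $\tilde{f}_i(s_i^d)$ be the concatenation of all these vectors, and let $\tilde{f}=\tilde{f}_1+\tilde{f}_2$. The value $z$ is known to the receiver in System $\tilde{\Pi}$, and the coordinates are independent. Therefore $\E\|\tilde{f}_i\|^2$, $\E\|\tilde{f}\|^2$, and $\mmse(\tilde{f}|U^d,S_k^d)$ equal the sums over $|A|\leq d$ of $\E\|f_{i,A}\|^2$, $\E\|f_A\|^2$, and $\mmse(f_A|U^m,S_k^m)$, respectively.

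For the other sets, let $\tau_i=\sum_{|A|>d}\E\|f_{i,A}\|^2$. Let $\mathcal{H}_i$ be the space of functions of $S_i$ annihilated by $\mathsf{C}$. The orthogonal projection from $\mathcal{H}_1$ to $\mathcal{H}_2$ has norm $\rho$, and operator norms multiply under tensor products. Hence $\E\langle f_{1,A},f_{2,A}\rangle\leq\rho^{|A|}(\E\|f_{1,A}\|^2\,\E\|f_{2,A}\|^2)^{1/2}$, which implies
\begin{align*}
\sum_{|A|>d}\E\|f_A\|^2\leq(1+\rho^{d+1})(\tau_1+\tau_2).
\end{align*}
This also bounds the terms with $|A|>d$ in (\ref{eq:additive}) when $k=0$. When $k=1$, the receiver knows $f_{1,A}$, so these terms add up to at most $\tau_2$. The case $k=2$ is symmetric. Consequently $\tilde{f}_i$ and $\tilde{e}_i=e_i+(1+\rho^{d+1})\tau_i$ satisfy (\ref{eq:total}) and (\ref{eq:remote}), and $\E\|\tilde{f}_i\|^2+\tilde{e}_i\leq(1+\rho^{d+1})E_i$.
\end{IEEEproof}

\subsection{Necessary Condition}

\begin{theorem}\label{thm:converse}
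If $(E_1,E_2)\in\cE$, then $(1+\rho^{d+1})(E_1,E_2)\in\cE_d$ for every $d\geq 0$.
\end{theorem}
\begin{IEEEproof}
Take a code as in Definition \ref{def:ach} with $\epsilon\leq\frac{1}{2}$. Fano's inequality gives $H(S^m|Y)\leq m\delta$, where $\delta=H_b(\epsilon)+\epsilon\log|\cS|$ and $H_b$ is the binary entropy function. By (\ref{eq:cutset}),
\begin{align*}
2H(S)\leq\frac{1}{m}\E\|X\|^2+2\delta.
\end{align*}
Now keep the code fixed, choose any $\phi$ and $k$, and pass to System $\tilde{\Pi}$. Proposition \ref{prop:compare} with $T=S^m$, $V=S_k^m$, $A=(\phi(S(t)))_{t=1}^m$, and $B=X$ yields
\begin{align*}
2mH(S|S_k)-2m\delta&\leq 2I(S^m;Y|S_k^m)\\
&\leq 2mI(S;U|S_k)+\mmse(X|U^m,S_k^m)-m\mmse(\phi(S)|U,S_k).
\end{align*}
That is, $\Psi_k(\phi)\leq\frac{1}{m}\mmse(X|U^m,S_k^m)+2\delta$. The choice $f_i=X_i/\sqrt{m}$ and $e_i=2\delta$ therefore shows that $(E_1+\epsilon+2\delta,E_2+\epsilon+2\delta)\in\cE_m$. Apply Proposition \ref{prop:truncate} and let $\epsilon\downarrow 0$, recalling that $\cE_d$ is closed.
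\end{IEEEproof}

Remark: Applying (\ref{eq:cutset}) directly in System $\tilde{\Pi}$ is the literal counterpart of \cite[Theorem 2]{KC16}. It gives the same condition with $2H(S|U,S_k)$ in place of $\Psi_k(\phi)$. The extra term in $\Psi_k(\phi)$ comes from attenuating the code, and it is the term that the scheme of the next section matches.

\section{Optimality of Tuple Codes for System $\Pi$}\label{sec:sufficient}

Given $d\geq 1$ and maps $f_i:\cS_i^d\rightarrow\mathbb{R}^N$, the \emph{tuple code} of length $m$ sends
\begin{align*}
X_i=m^{(1-d)/2}\Big(f_i(S_i(t_1),\cdots,S_i(t_d))\Big)_{t_1,\cdots,t_d\in\{1,\cdots,m\}},\quad i=1,2.
\end{align*}
The fraction of tuples with a repeated index tends to zero, so
\begin{align}
\frac{1}{m}\E\|X_i\|^2\rightarrow\E\|f_i\|^2,\qquad\frac{1}{m}\E\|X\|^2\rightarrow\E\|f\|^2.\label{eq:tupleenergy}
\end{align}

\begin{proposition}\label{prop:tuple}
For $k=0,1,2$, the tuple codes satisfy
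\begin{align*}
\limsup_{m\rightarrow\infty}\frac{2}{m}H(S^m|Y,S_k^m)\leq\sup_\phi\{\Psi_k(\phi)-\mmse(f|U^d,S_k^d)\}.
\end{align*}
\end{proposition}
\begin{IEEEproof}
Write $x(s)$ for the value of $X$ when $S^m=s$. For $s,s'\in\cS^m$, let $R(s,s')$ be their joint type, viewed as an $\cS\times\cS$ matrix. Let $\Gamma$ be the Gram matrix of the values of $f$ on $\cS^d$, and let $\xi(R)=\langle\Gamma,R^{\otimes d}\rangle$. Then
\begin{align}
\langle x(s),x(s')\rangle=m\,\xi(R(s,s')).\label{eq:kernel}
\end{align}
The polynomial $\xi$ is nondecreasing on the positive semidefinite cone, because $0\preceq A\preceq B$ implies $A^{\otimes d}\preceq B^{\otimes d}$.

We first give the receiver a little extra information. Fix $\eta\in(0,\frac{1}{3}]$, and let $\mathcal{V}$ be the family of subsets of $\cS$ with one or two elements. For $v\in\mathcal{V}$, let $u_v\in\{0,1\}^m$ have entries $1\{S(t)\in v\}$, and let $Y_v=\beta_vu_v+Z_v$ with noise $Z_v$ and $\beta_v\in[\eta,2\eta]$. Put $\cO=(S_k^m,Y,(Y_v)_{v\in\mathcal{V}})$. Let $\hat{S}^m$ be a conditionally independent copy of $S^m$ given $\cO$, and define
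\begin{align*}
R=R(S^m,\hat{S}^m),\qquad\hat{Q}=\E[R|\cO]=\frac{1}{m}\sum_{t=1}^m\pi_t\pi_t^T,\qquad Q=\E[R],
\end{align*}
where $\pi_t$ is the posterior distribution of $S(t)$. Note that $Q\succeq 0$. Let $\E_\beta$ denote the uniform average over $\beta\in[\eta,2\eta]^{\mathcal{V}}$. Steps 1--3 show that
\begin{align}
\E_\beta\E\|R-Q\|_F\rightarrow 0\quad\mbox{as }m\rightarrow\infty.\label{eq:conc}
\end{align}
In these steps the implied constants may depend on $\eta$, $f$, and $\cS$.

\emph{Step 1: $R$ is close to $\hat{Q}$.} Let $\bar{u}_v=\E[u_v|\cO]$ and $C_v=\Cov(u_v|\cO)$. By (\ref{eq:immse}) and (\ref{eq:hessian}), the derivative of $\mmse(u_v|\cO)\in[0,m]$ with respect to $\beta_v^2$ is $-\E\|C_v\|_F^2$. Integrating gives
\begin{align}
\E_\beta\E\|C_v\|_F^2\leq\frac{m}{2\eta^2}.\label{eq:cov}
\end{align}
For $a,b\in\cS$, identified with singletons, $mR(a,b)$ is the inner product of $u_a$ with a conditionally independent copy of $u_b$. Hence
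\begin{align*}
m^2\Var(R(a,b)|\cO)&=\tr(C_aC_b)+\bar{u}_b^TC_a\bar{u}_b+\bar{u}_a^TC_b\bar{u}_a\\
&\leq\|C_a\|_F\|C_b\|_F+m\|C_a\|_F+m\|C_b\|_F.
\end{align*}
By (\ref{eq:cov}), $\E_\beta\E\|R-\hat{Q}\|_F^2=O(m^{-1/2})$.

\emph{Step 2: the normalizing constant of the posterior concentrates.} Let $\tilde{x}(s)=(x(s),(\beta_vu_v(s))_v)$, let $\tilde{Z}=(Z,(Z_v)_v)$, and define
\begin{align*}
F=\log\sum_{s'}\Pr\{S^m=s'|S_k^m\}\exp\Big(\langle\tilde{Z}+\tilde{x}(S^m),\tilde{x}(s')\rangle-\tfrac{1}{2}\|\tilde{x}(s')\|^2\Big).
\end{align*}
We claim that $\Var(F)=O(m)$, uniformly for $\beta\in[0,1]^{\mathcal{V}}$. The gradient of $F$ in $\tilde{Z}$ is a posterior mean of $\tilde{x}$, whose squared norm is $O(m)$. The Gaussian Poincar\'e inequality \cite{BLM13} thus gives $\Var(F|S^m)=O(m)$.

It remains to treat $\E[F|S^m]$. Let $\omega_t(w)$ be independent random letters, where $\omega_t(w)$ has the law of $S$ given $S_k=w$. Substituting $s'(t)=\omega_t(S_k(t))$ turns $F$ into $\log\sum_\omega p(\omega)e^{N(\omega)+b(\omega)}$. Here the weights $p(\omega)$ do not depend on $S^m$, and, given $S^m$, the process $N$ is centered Gaussian and $b$ is deterministic. By (\ref{eq:kernel}), changing one letter of $s$ or of $s'$ changes $\langle\tilde{x}(s),\tilde{x}(s')\rangle$ by $O(1)$. So changing one letter of $S^m$ changes $b$, and the covariance of $N$, by $O(1)$ in every entry. The first change moves $\E[F|S^m]$ by $O(1)$. So does the second. Indeed, interpolate between independent processes as $\sqrt{\theta}N+\sqrt{1-\theta}N'$. By Gaussian integration by parts, the derivative in $\theta$ is at most the largest entrywise difference of the two covariances in absolute value. The Efron--Stein inequality now gives $\Var(\E[F|S^m])=O(m)$, proving the claim.

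\emph{Step 3: $\hat{Q}$ is close to $Q$.} Fix $v$, and drop it from the subscripts of $\beta_v$, $u_v$, $\bar{u}_v$, and $C_v$. Differentiating in $\beta$ gives
\begin{align*}
F'=\langle Z_v,\bar{u}\rangle+2\beta\langle u,\bar{u}\rangle-\beta\,\E[\|u\|^2|\cO],\qquad F''\geq-m.
\end{align*}
Thus $F+\frac{m}{2}\beta^2$ is convex in $\beta$. So is its expectation $\bar{F}$, and $|\bar{F}'|=O(m)$ on $[0,1]$. For $0<\delta\leq\eta$, comparing derivatives with difference quotients and using Step 2 yields
\begin{align*}
\E|F'-\E F'|\leq\bar{F}'(\beta+\delta)-\bar{F}'(\beta-\delta)+O(\sqrt{m}/\delta).
\end{align*}
The average over $\beta$ of the difference on the right is $O(\delta m)$. The choice $\delta=m^{-1/4}$ gives $\E_\beta\E|F'-\E F'|=O(m^{3/4})$.

As a function of $Z_v$, the vector $\bar{u}$ has Jacobian $\beta C$. Gaussian integration by parts therefore shows that $\Delta=\langle Z_v,\bar{u}\rangle-\beta\tr C$ satisfies $\E\Delta=0$ and $\E\Delta^2=\E\|\bar{u}\|^2+\beta^2\E\|C\|_F^2$. By (\ref{eq:cov}), $\E_\beta\E\Delta^2=O(m)$. Since $\tr C=\E[\|u\|^2|\cO]-\|\bar{u}\|^2$, we have
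\begin{align*}
F'-\Delta=\beta(2\langle u,\bar{u}\rangle-\|\bar{u}\|^2),\qquad\E[F'-\Delta|\cO]=\beta\|\bar{u}\|^2.
\end{align*}
Jensen's inequality now gives $\E_\beta\E\big|\|\bar{u}\|^2-\E\|\bar{u}\|^2\big|=O(m^{3/4})$. The numbers $\frac{1}{m}\|\bar{u}_v\|^2=\sum_{a,b\in v}\hat{Q}(a,b)$, $v\in\mathcal{V}$, determine the symmetric matrix $\hat{Q}$ linearly. Together with Step 1, this proves (\ref{eq:conc}).

\emph{Step 4: comparison with a remote source.} For each $m$ choose $\beta$ so that $\E\|R-Q\|_F\rightarrow 0$. Let $\Lambda=\mathrm{diag}(P)$. By (\ref{eq:kernel}) and the law of large numbers,
\begin{align*}
\frac{1}{m}\mmse(X|\cO)=\E[\xi(R(S^m,S^m))-\xi(R)]=\xi(\Lambda)-\xi(Q)+o(1).
\end{align*}
For a map $\phi$ with Gram matrix $h$, let $\iota(h)=I(S;U|S_k)$ and $Q_h=\E[\pi\pi^T]$, where $\pi$ is the posterior of $S$ given $(U,S_k)$. Then
\begin{align}
\mmse(\phi(S)|U,S_k)=\langle h,\Lambda-Q_h\rangle,\qquad\mmse(f|U^d,S_k^d)=\xi(\Lambda)-\xi(Q_h).\label{eq:Qh}
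\end{align}
Apply Proposition \ref{prop:compare} with the roles of the code and the remote source exchanged, i.e., with $A=\tilde{x}(S^m)$ and $B=(\phi(S(t)))_{t=1}^m$. We have $\mmse(B|\cO)=m\langle h,\Lambda-Q\rangle$ and $\mmse(A|\cO)\geq\mmse(X|\cO)$. By (\ref{eq:cutset}), the outputs $Y_v$ contribute at most $2|\mathcal{V}|\eta^2m$ to the mutual information. Hence, uniformly in $h\succeq 0$,
\begin{align}
\frac{2}{m}I(S^m;Y|S_k^m)\geq 2\iota(h)-\langle h,\Lambda-Q\rangle+\xi(\Lambda)-\xi(Q)-4|\mathcal{V}|\eta^2-o(1).\label{eq:lower}
\end{align}
Choose $h$ to maximize $2\iota(h)-\langle h,\Lambda-Q+\eta I\rangle$. A maximizer exists because $\iota$ is continuous and bounded and $\Lambda-Q\succeq 0$. The objective cannot be increased by adding a positive semidefinite matrix to $h$ or by rescaling $h$. In view of (\ref{eq:immse}), this means that
\begin{align*}
Q\preceq Q_h+\eta I,\qquad\langle h,\Lambda-Q_h\rangle=\langle h,\Lambda-Q+\eta I\rangle\geq\langle h,\Lambda-Q\rangle.
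\end{align*}
The first relation gives $\xi(Q)\leq\xi(Q_h)+c\eta$, where $c$ depends only on $f$ and $\cS$. Substituting these bounds and (\ref{eq:Qh}) into (\ref{eq:lower}), we obtain
\begin{align*}
\frac{2}{m}H(S^m|Y,S_k^m)\leq\Psi_k(\phi)-\mmse(f|U^d,S_k^d)+c\eta+4|\mathcal{V}|\eta^2+o(1).
\end{align*}
Bound the first two terms by the supremum over $\phi$, let $m\rightarrow\infty$, and then let $\eta\downarrow 0$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every finite-alphabet source and every $d\geq 0$,
\begin{align*}
\cE_d\subseteq\cE\subseteq\frac{1}{1+\rho^{d+1}}\,\cE_d.
\end{align*}
In particular, $\cE$ is the closure of $\bigcup_{d\geq 0}\cE_d$.
\end{theorem}
\begin{IEEEproof}
The second inclusion is Theorem \ref{thm:converse}. For the first we may assume $d\geq 1$, since $\cE_0\subseteq\cE_1$. Take $f_i$ and $e_i$ as in Definition \ref{def:Ed}, and fix $\epsilon>0$. By (\ref{eq:total}), (\ref{eq:remote}), (\ref{eq:tupleenergy}), and Proposition \ref{prop:tuple}, a sufficiently long tuple code satisfies the hypotheses of Proposition \ref{prop:layer} with $e_i+\epsilon$ in place of $e_i$. Hence $(E_1+2\epsilon,E_2+2\epsilon)\in\cE$, and we let $\epsilon\downarrow 0$.
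\end{IEEEproof}

Remark: By (\ref{eq:single}) with $g=0$, the region $\cE_0$ consists of the pairs for which some $e_i\in[0,E_i]$, $i=1,2$, satisfy $2H(S|S_k)\leq e_{[k]}$, $k=0,1,2$, and
\begin{align*}
2H(S)\leq\big(\sqrt{E_1-e_1}+\sqrt{E_2-e_2}\big)^2+e_1+e_2.
\end{align*}
This is separate coding with a common message. For $\rho=0$, Theorem \ref{thm:main} recovers the known conditionally independent case. In general it shows that separation loses at most a factor $1+\rho$ in energy, and that the scheme of \cite{CES80} loses at most a factor $1+\rho^2$.

\section{The Doubly Symmetric Binary Case}\label{sec:binary}

In this section $S_1$ and $S_2$ are uniform on $\{-1,1\}$ with $\E[S_1S_2]=\rho\in(0,1)$. The common part is constant, and $\rho$ agrees with its earlier definition. Let $E^\star$ and $E_d^\star$ be the least $E$ such that $(E,E)$ belongs to $\cE$ and $\cE_d$, respectively. By Theorem \ref{thm:main}, $E^\star\leq E_d^\star\leq(1+\rho^{d+1})E^\star$. For a remote source $U$, write
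\begin{align*}
q_{ij}=\E\big[\E[S_i|U]\,\E[S_j|U]\big],\qquad\tilde{q}=\E\big[\E[S_1|U,S_2]^2\big].
\end{align*}
The problem becomes a linear program in $2d+1$ variables.

\begin{proposition}\label{prop:lp}
$E_d^\star$ is the minimum of $e+\sum_{j=1}^dc_j$ over $e\geq 0$ and $c_j\geq|\gamma_j|$, subject to the following constraints for all $\phi$:
\begin{align}
&\Psi_0(\phi)\leq 2e+\sum_{j=1}^d\big[c_j(2-q_{11}^j-q_{22}^j)+2\gamma_j(\rho^j-q_{12}^j)\big],\label{eq:lp0}\\
&\Psi_2(\phi)\leq e+\sum_{j=1}^dc_j(1-\tilde{q}^j).\label{eq:lp2}
\end{align}
\end{proposition}
\begin{IEEEproof}
Expand $f_i=\sum_Aa_{i,A}\prod_{t\in A}S_i(t)$. The constant terms can be dropped, since they do not affect (\ref{eq:remote}) and (\ref{eq:total}) is redundant. By convexity and symmetry we may assume that $e_1=e_2=e$ and that $\sum_{|A|=j}\|a_{i,A}\|^2$ has the same value $c_j$ for $i=1,2$. Let $\gamma_j=\sum_{|A|=j}\langle a_{1,A},a_{2,A}\rangle$. Exactly the pairs with $c_j\geq|\gamma_j|$ arise in this way. By (\ref{eq:additive}) and the independence of the coordinates, the cases $k=0$ and $k=2$ of (\ref{eq:remote}) become (\ref{eq:lp0}) and (\ref{eq:lp2}). The case $k=1$ is symmetric.
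\end{IEEEproof}

Recall from Proposition \ref{prop:ces} that $E_1^\star$ is the least energy attained by the scheme of \cite{CES80}.

\begin{theorem}\label{thm:binary}
For every $\rho\in(0,1)$,
\begin{align*}
E^\star\leq E_2^\star<E_1^\star=\min_{a\geq 0}\big\{a+H(S|\sqrt{a}(S_1+S_2)+Z)\big\}.
\end{align*}
\end{theorem}
\begin{IEEEproof}
For $d=1$, the signal $f$ has the same Gram matrix as $(\sqrt{a}(S_1+S_2),\sqrt{b}(S_1-S_2))$, where $a+b=c_1$ and $a-b=\gamma_1$. By (\ref{eq:single}), constraint (\ref{eq:lp0}) reads $e\geq H(S|Y_f)$. We minimize $a+b+H(S|Y_f)$ over $a,b\geq 0$. By (\ref{eq:immse}), its derivative in $b$ is at least $\rho$, so $b=0$. Its derivative in $a$ at the origin is $-\rho$, so a minimizer $a^\star$ is positive. Let $g=\sqrt{a^\star}(S_1+S_2)$ and $U^\star=g+Z$. Stationarity gives $\mmse(S_1+S_2|U^\star)=2$. Since $\E[S_1|U^\star]=\E[S_2|U^\star]$, it follows that $q_{11}=q_{22}=q_{12}=\rho/2$ for $U=U^\star$. In particular $\E\Cov(S_1,S_2|U^\star)=\rho/2>0$, and hence
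\begin{align*}
2H(S_1|S_2,U^\star)=H(S|U^\star)-I(S_1;S_2|U^\star)<H(S|U^\star).
\end{align*}
By (\ref{eq:single}), constraint (\ref{eq:lp2}) then holds at $e=H(S|U^\star)$ with a slack that is uniform in $\phi$. This proves the formula for $E_1^\star$.

Now keep $c_1=\gamma_1=a^\star$, and add $c_2=\gamma_2=\tau$ for a small $\tau>0$. Fix $\phi$, and let $y=q_{11}+q_{22}\in[0,2]$. Since $q_{12}^2\leq q_{11}q_{22}$, the new term in (\ref{eq:lp0}) is at least $\tau(2+2\rho^2-y^2)$. Applying (\ref{eq:single}) and (\ref{eq:immse}) to the signal $(g,\sqrt{\lambda}S_1,\sqrt{\lambda}S_2)$ gives
\begin{align*}
\Psi_0(\phi)-\mmse(g|U)\leq 2H(S|U^\star)+\lambda(\rho-y)+o(\lambda),
\end{align*}
where $o(\lambda)$ does not depend on $\phi$. Choose $\lambda=0$ if $y\leq\rho$, and $\lambda=3\tau$ otherwise. In both cases $\lambda(\rho-y)+\tau y^2\leq\tau\rho^2$. Therefore (\ref{eq:lp0}) holds for all $\phi$ with
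\begin{align*}
2e=2H(S|U^\star)-\tau(2+\rho^2)+o(\tau).
\end{align*}
For small $\tau$, (\ref{eq:lp2}) continues to hold because of its slack. Hence $E_2^\star\leq a^\star+\tau+e=E_1^\star-\frac{1}{2}\tau\rho^2+o(\tau)$.
\end{IEEEproof}

Remark: Any energy above $E_2^\star$ is attained at some finite bandwidth ratio. So the scheme of \cite{CES80} is also suboptimal at all sufficiently large finite ratios, however weak the correlation is. The example in \cite{Dueck81} relies instead on sources that are almost identical.

Almost identical sources show that no fixed tuple length suffices for all sources.

\begin{proposition}\label{prop:nocollapse}
For every $d\geq 1$, we have $E^\star<E_d^\star$ when $\rho$ is close enough to $1$.
\end{proposition}
\begin{IEEEproof}
Fix $E>\frac{1}{2}\log 2$ and $\epsilon>0$. Let both transmitters use the same orthogonal signals of energy $mE$, one for each binary sequence. At $\rho=1$ the received energy is $4mE>2m\log 2$. Orthogonal signaling is then reliable \cite{Verdu90}, so $H(S^m|Y)\leq\epsilon m$ for some large $m$. For this $m$, both $H(S^m|Y)$ and $\E\|X\|^2$ are continuous in $\rho$. Proposition \ref{prop:layer} with $e_i=4\epsilon$ thus gives $E^\star\leq E+4\epsilon$ for $\rho$ near $1$. Hence $\limsup_{\rho\uparrow 1}E^\star\leq\frac{1}{2}\log 2$.

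Next take an optimal point of the program in Proposition \ref{prop:lp}. It has $\sum_jc_j\leq E_0^\star\leq H(S)<2$. Choose $\phi(S)=\sqrt{r}S_1$ with $r=8d+1$, and let $\mu=\mmse(S_1|U)$, which is positive and does not depend on $\rho$. Then $\Psi_0(\phi)\geq r\mu$, and $(q_{11},q_{12},q_{22})=(1-\mu)(1,\rho,\rho^2)$. The $j$th term of the sum in (\ref{eq:lp0}) is at most
\begin{align*}
c_j\big[1-\rho^{2j}+(1-(1-\mu)^j)(1+\rho^j)^2\big]\leq c_j(1-\rho^{2d}+4d\mu).
\end{align*}
So $2e\geq\mu-2(1-\rho^{2d})$. On the other hand, $\phi=0$ gives $2\log 2\leq 2e+4\sum_jc_j=4E_d^\star-2e$. Therefore $\liminf_{\rho\uparrow 1}E_d^\star\geq\frac{1}{2}\log 2+\frac{\mu}{4}$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have determined the minimum energies for the lossless transmission of correlated discrete sources over the wideband Gaussian multiple access channel. The remote source, introduced as a converse device, turns out to describe the optimal scheme as well: the same comparison between a code and a remote source, read in the two directions, gives both the converse and the performance of tuple codes. The necessary condition remains valid at every finite bandwidth ratio, but tuple codes use many channel uses per source letter, and the finite-bandwidth problem is left open. So is the lossy problem of \cite{Jain12}.

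\end{document}
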